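\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\spn}{\operatorname{span}}

\title{Row-complete Latin squares of every large order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Latin square is row-complete if every ordered pair of distinct symbols appears exactly once in consecutive cells of a row. Such squares were constructed for all even orders by Williams in 1949 and for all composite orders by Higham in 1998. For odd prime orders their existence is a long-standing problem, and the table of a group cannot provide one. We prove that row-complete Latin squares exist for every sufficiently large order. We build a bounded number of short path systems from perfect matchings, contract them, and join them using a known theorem on rainbow Hamilton paths. The same argument gives at least $2^{n^{3/2}/500}$ row-complete Latin squares of order $n$.
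\end{abstract}

\section{Introduction}

A \emph{Latin square} of order $n$ is an $n\times n$ array on $n$ symbols in which each row and each column contains every symbol once. It is \emph{row-complete} if, for every ordered pair $(y,z)$ of distinct symbols, exactly one row has $z$ immediately after $y$. These squares come from the design of experiments. If $n$ subjects receive $n$ treatments in $n$ periods, a row-complete square is a schedule in which each treatment is used once in every period and directly follows each other treatment once.

They can also be described as packings of Hamilton paths. Let $D_n$ be the complete digraph on $n$ vertices. The rows of a row-complete square decompose $D_n$ into $n$ Hamilton paths, with the extra property that for every $i$ the $i$th vertices of these paths are all different. Without the extra property, Tillson \cite{Til} showed that a decomposition exists for all $n\ge 7$. With it, the basic question is the following (see \cite{KD,Oll}).

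\begin{quote}
For which $n$ is there a row-complete Latin square of order $n$?
\end{quote}

{\bf Even orders.} Williams \cite{Wil} constructed a row-complete square of every even order by reordering the columns of the addition table of $\Z_n$. For odd $n$ he obtained only a pair of squares which together contain each ordered pair twice.\\

{\bf Groups.} Gordon \cite{Gor} called a group \emph{sequenceable} if its elements have an ordering $x_1,\dots,x_n$ in which the quotients $x_i^{-1}x_{i+1}$ are distinct. Such an ordering turns the group table into a row-complete square. He proved that an abelian group is sequenceable exactly when it has a unique involution. Mendelsohn \cite{Men} obtained a square of order $21$ from a non-abelian group, and M\"uyesser and Pokrovskiy \cite{MP} proved that all sufficiently large non-abelian groups are sequenceable. None of this applies to an odd prime order, where the only group is cyclic.\\

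{\bf Odd orders.} There is no row-complete square of order $3$, $5$ or $7$ (see \cite{Oll}). Archdeacon, Dinitz, Stinson and Tillson \cite{ADST} found squares of orders $9$ and $15$, and Higham \cite{Hig} then settled all composite orders. These constructions depend on a factorisation of $n$, and they leave the odd primes open. Apart from a computer example of order $11$, attributed to Best and Wanless, we know of no earlier row-complete square of odd prime order.

\subsection{Our results}

Our main result answers the question for all but finitely many orders.

\begin{theorem}\label{thm:main}
There is an $n_0$ such that a row-complete Latin square of order $n$ exists for every $n\ge n_0$. Moreover, the square can be chosen so that all but at most $189$ of its columns are columns of the addition table of $\Z_n$.
\end{theorem}

For odd $n$, Gordon's theorem shows that some exceptional columns are necessary. The construction also has enough freedom to produce many squares.

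\begin{theorem}\label{thm:count}
For every sufficiently large $n$ there are at least $2^{n^{3/2}/500}$ row-complete Latin squares of order $n$ on a fixed set of symbols.
\end{theorem}

The plan of the proof resembles one in the work of Ferber, Kronenberg and Long \cite{FKL} on Hamilton cycles in random digraphs. They form path systems from perfect matchings between consecutive layers, contract the paths, and finish with a known Hamiltonicity theorem. Here the layers are the columns of the square, and the Hamiltonicity theorem is a result of M\"uyesser and Pokrovskiy \cite{MP}, which is the only deep result we use. The new ingredient is an explicit collection of path systems that removes the obstruction present in $\Z_n$ for odd $n$.

\begin{remark}
The constant $n_0$ comes from \cite{MP} and we do not estimate it, so finitely many prime orders remain undecided. We also make no claim about pairs of symbols in vertically adjacent cells. In particular, we do not settle the existence of squares that are both row-complete and column-complete.
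\end{remark}

\subsection{Notation and terminology}

Rows and symbols are indexed by $\Z_n$. Permutations of $\Z_n$ are composed from right to left, and $\tau_a$ is the \emph{translation} $x\mapsto x+a$. The \emph{graph} of a permutation $f$ is the set $\{(x,f(x)):x\in\Z_n\}$, which we regard as a perfect matching between two copies of $\Z_n$. We put $I=\{-1,0,1\}$ and call a set of the form $s+I$ a \emph{band}.

A \emph{list} is a multiset of elements of $\Z_n$, and $\sum S$ is the sum of a list $S$. A family of permutations \emph{tiles} $S$ if every pair $(x,y)$ lies in as many of their graphs as there are copies of $y-x$ in $S$. The family then has exactly $|S|$ members. If $S$ has no repetitions, tiling $S$ means that the graphs partition $\{(x,y):y-x\in S\}$.

A \emph{block} is a non-empty sequence $F=(f_1,\dots,f_k)$ of permutations of $\Z_n$. The $f_i$ are its \emph{columns}, and the permutations $f_{i+1}f_i^{-1}$, for $1\le i<k$, are its \emph{steps}. If $f_1=\tau_a$ and $f_k=\tau_b$, we write $\spn(F)=b-a$.

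\section{Overview and auxiliary results}

\subsection{Proof overview}

A block $(f_1,\dots,f_k)$ describes $n$ walks, the walk in row $x$ being $f_1(x),\dots,f_k(x)$. Each step is the perfect matching that moves all the walks forward by one layer. We want a block of length $n$ whose columns tile $\Z_n$ and whose steps tile $\Z_n\setminus\{0\}$.

Suppose first that all the columns are translations $\tau_{z_1},\dots,\tau_{z_n}$. The differences $z_{i+1}-z_i$ must then run through the non-zero residues. For odd $n$ these sum to zero, which forces $z_n=z_1$. So the first and last columns would have to be equal.

We avoid this by taking the first and last columns to be two \emph{disjoint} perfect matchings inside the \emph{same} band. For the purpose of the sum above both behave like the same translation, yet they differ in every row. The price is that some steps are no longer translations, and these must fit together exactly. We arrange this in three stages.

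\begin{enumerate}
\item We construct two families of short blocks, indexed by $\Z_3^3$ and $\Z_3^4$. In each family, the columns and steps that are not translations fall into triples, and each triple tiles a band.
\item We shorten two blocks of the first family so that they can start and end the square. This loses two steps. We recover exactly these two steps by cutting one block of the second family in the middle and extending its two halves.
\item Every block other than the first and the last now has translations at both ends, so it can be contracted to an arc between two elements of $\Z_n$. We join these arcs by a path that uses each remaining element and each remaining difference once.
\end{enumerate}

\subsection{Perfect matchings and bands}

We start by restating the problem in terms of tilings.

\begin{lemma}\label{lem:square}
Let $(f_1,\dots,f_n)$ be a block whose columns tile $\Z_n$ and whose steps tile $\Z_n\setminus\{0\}$. Then the array with entry $f_c(x)$ in row $x$ and column $c$ is a row-complete Latin square.
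\end{lemma}

\begin{proof}
Each column contains every symbol once because $f_c$ is a permutation. Row $x$ contains $y$ once because $(x,y)$ lies in the graph of exactly one $f_c$. Finally, the pair $(y,z)$ appears in columns $c$ and $c+1$ of some row if and only if $z=f_{c+1}f_c^{-1}(y)$, and this row is then unique. For $y\ne z$ there is exactly one such $c$.
\end{proof}

A \emph{splitting} is a triple $(\sigma_0,\sigma_1,\sigma_2)$ of permutations that tiles $I$. Equivalently, it is a decomposition of the $3$-regular bipartite graph $\{(x,y):y-x\in I\}$ into perfect matchings. Subscripts of $\sigma$ are read modulo $3$.

\begin{lemma}\label{lem:shift}
Let $(\sigma_0,\sigma_1,\sigma_2)$ be a splitting and let $a,b\in\Z_n$. Then the three permutations $\tau_a\sigma_c\tau_b$, $c\in\Z_3$, tile $a+b+I$. So do the three permutations $\tau_a\sigma_c^{-1}\tau_b$.
\end{lemma}

\begin{proof}
The bijection $(x,y)\mapsto(x-b,y+a)$ sends the graph of $f$ to the graph of $\tau_af\tau_b$, and it adds $a+b$ to $y-x$. This proves the first statement. The bijection $(x,y)\mapsto(y,x)$ sends the graph of $f$ to that of $f^{-1}$. Since $I=-I$, the inverses also form a splitting, which gives the second statement.
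\end{proof}

We will need a splitting in which one member is a conjugate of another by a translation.

\begin{lemma}\label{lem:special}
For every odd $n\ge7$ there is a splitting with $\sigma_1=\tau_3\sigma_0\tau_{-3}$.
\end{lemma}

\begin{proof}
Let $\sigma_0=(3\ 4)(5\ 6)\cdots(n-2\ \ n-1)$ and $e(x)=\sigma_0(x)-x$. Thus $e(x)=0$ for $x\in\{0,1,2\}$, while for $3\le x\le n-1$ we have $e(x)=1$ if $x$ is odd and $e(x)=-1$ if $x$ is even. Put $\sigma_1=\tau_3\sigma_0\tau_{-3}$, so that $\sigma_1(x)-x=e(x-3)$.

For $0\le x\le5$, exactly one of $e(x)$ and $e(x-3)$ is zero. For $6\le x\le n-1$, they are non-zero and have opposite signs. Hence $\sigma_0$ and $\sigma_1$ are disjoint perfect matchings of the $3$-regular bipartite graph $\{(x,y):y-x\in I\}$. The remaining edges form a perfect matching $\sigma_2$.
\end{proof}

\subsection{Choosing the parameters}

Our blocks will depend on parameters in $\Z_n$, which must be chosen so that certain residues are distinct. A \emph{form} is a formal expression $c\pm X_1\pm\dots\pm X_k$, where $k\ge1$, the $X_i$ are distinct variables, and $c$ is an integer with $|c|\le4$.

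\begin{lemma}\label{lem:generic}
Suppose we are given $m$ distinct forms and a set $Y\subseteq\Z_n$, where $n>\max\{8,\,m^2+m|Y|\}$. Then the variables can be given values in $\Z_n$ so that the forms take distinct values, none of which lies in $Y$.
\end{lemma}

\begin{proof}
Choose the values independently and uniformly at random. Each form lies in $Y$ with probability $|Y|/n$. Two forms that differ only in their constant terms never agree, since $n>8$. For any other pair, some variable has coefficient $\pm1$ or $\pm2$ in their difference, so they agree with probability at most $2/n$. The probability of failure is therefore at most $(m^2+m|Y|)/n<1$.
\end{proof}

\subsection{Converting blocks into Latin squares}

The following is the cyclic case of the theorem on rainbow Hamilton paths in division digraphs that M\"uyesser and Pokrovskiy proved in their study of sequenceable groups.

\begin{theorem}[\cite{MP}, Theorem 6.9]\label{thm:MP}
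Let $n$ be sufficiently large. Let $x,y\in\Z_n$ be distinct, and let $V\subseteq\Z_n\setminus\{x,y\}$ and $C\subseteq\Z_n\setminus\{0\}$ satisfy
\[
|V|+1=|C|\ge n-\sqrt n\qquad\text{and}\qquad \sum C=y-x.
\]
Then $V\cup\{x,y\}$ has an ordering $x=y_0,y_1,\dots,y_{|C|}=y$ in which the differences $y_i-y_{i-1}$ are precisely the elements of $C$.
\end{theorem}

The next definition collects what we need in order to apply this theorem after contracting some blocks.

\begin{definition}\label{def:adm}
A sequence of blocks $F_1,\dots,F_r$, with $r\ge2$, is \emph{admissible} if the following hold.
\begin{description}
\item[(A1)] The columns of all the blocks together tile a set $S\subseteq\Z_n$.
\item[(A2)] The steps of all the blocks together tile a set $T\subseteq\Z_n\setminus\{0\}$.
\item[(A3)] For $i>1$ the first column of $F_i$ is a translation $\tau_{a_i}$, and for $i<r$ its last column is a translation $\tau_{b_i}$.
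\item[(A4)] $\displaystyle \sum T-\sum_{1<i<r}\spn(F_i)+a_r-b_1=\sum\Z_n$.
\end{description}
\end{definition}

Note that the first column of $F_1$ and the last column of $F_r$ need not be translations.

\begin{lemma}\label{lem:complete}
Let $n$ be sufficiently large, and let $F_1,\dots,F_r$ be an admissible sequence with at most $\sqrt n/2$ columns in total. Then translations can be inserted between consecutive blocks so as to give a row-complete Latin square of order $n$. The inserted translations depend only on $S$, $T$ and the elements $a_i,b_i$.
\end{lemma}

\begin{proof}
Let $N$ be the total number of columns. Then $|S|=N$, $|T|=N-r$ and $r\le N$.

For $i=1,\dots,r-2$ in turn, we choose $z_i\in\Z_n$ and insert $\tau_{z_i}$ between $F_i$ and $F_{i+1}$. This creates two new steps, the translations by $z_i-b_i$ and $a_{i+1}-z_i$. We require that $z_i\notin S\cup\{z_1,\dots,z_{i-1}\}$. We also require that the two new differences are distinct, non-zero, outside $T$, and different from those created earlier. These conditions exclude at most
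\[
(N+r)+2(1+N+2r)+2\le 8N+4<n
\]
values, so $z_i$ can be chosen.

It remains to fill the gap between $F_{r-1}$ and $F_r$. Put $x=b_{r-1}$ and $y=a_r$. By (A1), these are distinct elements of $S$. Let $V=\Z_n\setminus(S\cup\{z_1,\dots,z_{r-2}\})$, and let $C$ consist of the non-zero residues that are neither in $T$ nor among the $2(r-2)$ new differences. Then
\[
|C|=n-1-(N-r)-2(r-2)=|V|+1\ge n-2N\ge n-\sqrt n.
\]
Since
\[
\sum_{i=1}^{r-1}(a_{i+1}-b_i)=a_r-b_1-\sum_{1<i<r}\spn(F_i),
\]
condition (A4) gives
\[
\sum C=\sum\Z_n-\sum T-\sum_{i=1}^{r-2}(a_{i+1}-b_i)=a_r-b_{r-1}=y-x.
\]
Take the ordering $y_0,\dots,y_{|C|}$ from Theorem \ref{thm:MP} and insert $\tau_{y_1},\dots,\tau_{y_{|C|-1}}$ between $F_{r-1}$ and $F_r$. The resulting block has columns that tile $\Z_n$ and steps that tile $\Z_n\setminus\{0\}$, so Lemma \ref{lem:square} applies. All our choices used only $S$, $T$ and the $a_i,b_i$.
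\end{proof}

\section{Two grids of blocks}

This section describes the two families of blocks from which the squares are assembled. Arranging pieces in a product so that they fit together along lines is a familiar device in design theory, going back at least to the octahedra of Graver and Jurkat \cite{GJ}. Throughout the section $(\sigma_0,\sigma_1,\sigma_2)$ is any splitting, and the indices $i,j,k,l$ range over $\Z_3$.

Given parameters $v_{jk},g_{ik},h_{ij}\in\Z_n$, the \emph{first grid} consists of the $27$ blocks
\[
P_{ijk}=\big(\tau_{v_{jk}-g_{ik}},\ \ \sigma_{i+j+k}\,\tau_{v_{jk}},\ \ \tau_{v_{jk}+h_{ij}}\big).
\]

\begin{lemma}\label{lem:grid1}
The first grid has the following properties.
\begin{enumerate}[(a)]
\item Its columns tile the list $S_P$ made of the $9$ bands $v_{jk}+I$, the $27$ elements $v_{jk}-g_{ik}$, and the $27$ elements $v_{jk}+h_{ij}$.
\item Its steps tile the list $T_P$ made of the $9$ bands $g_{ik}+I$ and the $9$ bands $h_{ij}+I$.
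\item $\sum T_P=\sum_{i,j,k}\spn(P_{ijk})$.
\end{enumerate}
\end{lemma}

\begin{proof}
If one index varies while the others are fixed, then $i+j+k$ runs through $\Z_3$. Letting $i$ vary, Lemma \ref{lem:shift} shows that the middle columns tile $v_{jk}+I$. The other columns are translations, and (a) follows.

The two steps of $P_{ijk}$ are
\begin{equation}\label{eq:stepsP}
\sigma_{i+j+k}\,\tau_{g_{ik}}\qquad\text{and}\qquad \tau_{h_{ij}}\,\sigma_{i+j+k}^{-1}.
\end{equation}
As $j$ varies, the first steps tile $g_{ik}+I$. As $k$ varies, the second steps tile $h_{ij}+I$. This proves (b).

The elements of a band $s+I$ sum to $3s$. Hence $\sum T_P=\sum_{i,j,k}(g_{ik}+h_{ij})$. Since $\spn(P_{ijk})=g_{ik}+h_{ij}$, we obtain (c).
\end{proof}

Given parameters $u_{jl},u'_{ik},w_{kl},g'_{ijl},h'_{ijk}\in\Z_n$, the \emph{second grid} consists of the $81$ blocks
\[
Q_{ijkl}=\big(\tau_{w_{kl}-g'_{ijl}},\ \ \tau_{u_{jl}}\sigma_c\tau_{w_{kl}},\ \ \tau_{u'_{ik}}\sigma_c\tau_{w_{kl}},\ \ \tau_{w_{kl}+h'_{ijk}}\big),
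\]
where $c=i+j+k+l$.

\begin{lemma}\label{lem:grid2}
The second grid has the following properties.
\begin{enumerate}[(a)]
\item Its columns tile the list $S_Q$ made of the $27$ bands $u_{jl}+w_{kl}+I$, the $27$ bands $u'_{ik}+w_{kl}+I$, the $81$ elements $w_{kl}-g'_{ijl}$, and the $81$ elements $w_{kl}+h'_{ijk}$.
\item Its steps tile the list $T_Q$ made of the $27$ bands $u_{jl}+g'_{ijl}+I$, the $27$ bands $h'_{ijk}-u'_{ik}+I$, and the $81$ elements $u'_{ik}-u_{jl}$.
\item $\sum T_Q=\sum_{i,j,k,l}\spn(Q_{ijkl})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We again use Lemma \ref{lem:shift}. As $i$ varies, the second columns tile $u_{jl}+w_{kl}+I$. As $j$ varies, the third columns tile $u'_{ik}+w_{kl}+I$. This gives (a).

The three steps of $Q_{ijkl}$ are
\begin{equation}\label{eq:stepsQ}
\tau_{u_{jl}}\sigma_c\tau_{g'_{ijl}},\qquad \tau_{u'_{ik}-u_{jl}},\qquad \tau_{h'_{ijk}}\sigma_c^{-1}\tau_{-u'_{ik}}.
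\end{equation}
As $k$ varies, the first steps tile $u_{jl}+g'_{ijl}+I$. The second steps are translations. As $l$ varies, the third steps tile $h'_{ijk}-u'_{ik}+I$. This gives (b). Finally,
\[
\sum T_Q=\sum_{i,j,k,l}\big((u_{jl}+g'_{ijl})+(u'_{ik}-u_{jl})+(h'_{ijk}-u'_{ik})\big)=\sum_{i,j,k,l}(g'_{ijl}+h'_{ijk}),
\]
and $\spn(Q_{ijkl})=g'_{ijl}+h'_{ijk}$.
\end{proof}

\section{Constructing row-complete Latin squares}

Theorem \ref{thm:main} will follow from Lemma \ref{lem:complete} once we have an admissible sequence of bounded size. For odd $n$, the next lemma supplies one.

\begin{lemma}\label{lem:odd}
For every odd $n>500000$ there is an admissible sequence with $405$ columns, at most $189$ of which are not translations.
\end{lemma}

\begin{proof}
Take the splitting from Lemma \ref{lem:special}, and use it to form both grids. Set
\[
u_{00}=0\qquad\text{and}\qquad u'_{00}=3,
\]
and regard all the other parameters as variables, to be given values later. Write $v=v_{00}$, $w=w_{00}$, $g'=g'_{000}$ and $h'=h'_{000}$.

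Remove the three blocks
\begin{align*}
P_{000}&=\big(\tau_{v-g_{00}},\ \sigma_0\tau_v,\ \tau_{v+h_{00}}\big),\\
P_{100}&=\big(\tau_{v-g_{10}},\ \sigma_1\tau_v,\ \tau_{v+h_{10}}\big),\\
Q_{0000}&=\big(\tau_{w-g'},\ \sigma_0\tau_w,\ \tau_3\sigma_0\tau_w,\ \tau_{w+h'}\big),
\end{align*}
and replace them by the four blocks
\begin{align*}
A&=\big(\sigma_1\tau_v,\ \tau_{v+h_{10}}\big),&
R&=\big(\tau_{w-g'},\ \sigma_0\tau_w,\ \tau_{w+h_{00}}\big),\\
B&=\big(\tau_{v-g_{00}},\ \sigma_0\tau_v\big),&
R'&=\big(\tau_{w-g_{10}+3},\ \tau_3\sigma_0\tau_w,\ \tau_{w+h'}\big).
\end{align*}
We now have $109$ blocks. Order them as $F_1,\dots,F_{109}$ with $F_1=A$ and $F_{109}=B$. Then (A3) holds. There are $27\cdot3+81\cdot4=405$ columns, and all but at most $27+2\cdot81=189$ of them are translations.

The replacement deletes the columns $\tau_{v+h_{00}}$ and $\tau_{v-g_{10}}$, adds the columns $\tau_{w+h_{00}}$ and $\tau_{w-g_{10}+3}$, and keeps all the others. So the columns tile the list $S$ obtained from $S_P$ and $S_Q$ by making these two deletions and two additions.

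\begin{claim}\label{cl:steps}
The steps of $F_1,\dots,F_{109}$ tile the list $T$ obtained from $T_P$ and $T_Q$ by deleting the entry $u'_{00}-u_{00}=3$.
\end{claim}

To see this, we compare the steps of the old and new blocks. By \eqref{eq:stepsP} and \eqref{eq:stepsQ}, the removed blocks have the following steps:
\[
\begin{array}{ll}
P_{000}:& \sigma_0\tau_{g_{00}},\quad \tau_{h_{00}}\sigma_0^{-1};\\[2pt]
P_{100}:& \sigma_1\tau_{g_{10}},\quad \tau_{h_{10}}\sigma_1^{-1};\\[2pt]
Q_{0000}:& \sigma_0\tau_{g'},\quad \tau_3,\quad \tau_{h'}\sigma_0^{-1}\tau_{-3}.
\end{array}
\]
The new blocks have the following steps:
\[
\begin{array}{ll}
A:& \tau_{h_{10}}\sigma_1^{-1};\\[2pt]
B:& \sigma_0\tau_{g_{00}};\\[2pt]
R:& \sigma_0\tau_{g'},\quad \tau_{h_{00}}\sigma_0^{-1};\\[2pt]
R':& \tau_3\sigma_0\tau_{g_{10}-3},\quad \tau_{h'}\sigma_0^{-1}\tau_{-3}.
\end{array}
\]
By our choice of splitting, $\tau_3\sigma_0\tau_{g_{10}-3}=\sigma_1\tau_{g_{10}}$. Thus the two tables agree except that $\tau_3$ is missing from the second. This proves the claim.

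\begin{claim}\label{cl:distinct}
The variables can be given values so that the $405$ entries of $S$ and the $296$ entries of $T$ are all distinct and non-zero.
\end{claim}

Every entry is a form. Indeed, its constant term has absolute value at most $4$, and the only entry without a variable was $u'_{00}-u_{00}$, which has been deleted. We check that these forms are distinct. Each entry of $S$ contains a variable $v_{jk}$ or $w_{kl}$, and no entry of $T$ does, so we may consider the two lists separately.

The list $S$ consists of bands with centres
\[
v_{jk},\qquad u_{jl}+w_{kl},\qquad u'_{ik}+w_{kl},
\]
and of single entries taken from
\[
v_{jk}-g_{ik},\quad v_{jk}+h_{ij},\quad w_{kl}-g'_{ijl},\quad w_{kl}+h'_{ijk},\quad w+h_{00},\quad w-g_{10}+3.
\]
Different expressions here involve different sets of variables, with one exception. Substituting for $u_{00}$ and $u'_{00}$ gives the centres $w_{k0}$ and $w_{0l}+3$, and these involve the same variable when $k=l=0$. The corresponding bands are $w+\{-1,0,1\}$ and $w+\{2,3,4\}$, which consist of six distinct forms.

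The list $T$ consists of bands with centres
\[
g_{ik},\qquad h_{ij},\qquad u_{jl}+g'_{ijl},\qquad h'_{ijk}-u'_{ik},
\]
and of the single entries $u'_{ik}-u_{jl}$ with $(i,j,k,l)\ne(0,0,0,0)$. Here different expressions always involve different sets of variables, also after the substitution.

So we have $701$ distinct forms. Since $n>701^2+701$, the claim follows from Lemma \ref{lem:generic} with $Y=\{0\}$.

\medskip

Fix values as in Claim \ref{cl:distinct}. Then (A1) and (A2) hold, and it remains to check (A4). Let $\Lambda$ be the sum of the spans of the $108$ original blocks. By Claim \ref{cl:steps} and part (c) of Lemmas \ref{lem:grid1} and \ref{lem:grid2},
\[
\sum T=\Lambda-3.
\]
The removed blocks have spans $g_{00}+h_{00}$, $g_{10}+h_{10}$ and $g'+h'$, while $R$ and $R'$ have spans $g'+h_{00}$ and $h'+g_{10}-3$. Hence
\[
\sum_{1<i<109}\spn(F_i)=\Lambda-g_{00}-h_{10}-3.
\]
Finally,
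\[
a_{109}-b_1=(v-g_{00})-(v+h_{10})=-g_{00}-h_{10}.
\]
The left-hand side of (A4) is therefore $0$. This equals $\sum\Z_n$, because $n$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $n$ is odd, take the admissible sequence from Lemma \ref{lem:odd}. If $n$ is even, take $F_1=(\tau_0)$ and $F_2=(\tau_{n/2})$. This sequence is admissible with $S=\{0,n/2\}$ and $T=\emptyset$, since $\sum\Z_n=n/2$. In both cases Lemma \ref{lem:complete} gives a row-complete Latin square once $n$ is large. The columns it inserts are translations, and translations are the columns of the addition table of $\Z_n$.
\end{proof}

\section{Counting row-complete Latin squares}

To obtain many squares we add further copies of the first grid. The lists tiled by a copy do not depend on its splitting, so each splitting can be changed without affecting the rest of the square.

\begin{proof}[Proof of Theorem \ref{thm:count}]
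Start with the admissible sequence used in the proof of Theorem \ref{thm:main}, and let $t=\lfloor\sqrt n/200\rfloor$. We add $t$ copies of the first grid, one at a time, placing their blocks anywhere between the first block and the last. For large $n$ the total number of columns is always at most $405+81t\le\sqrt n/2$.

Each copy gets new parameters. The $81$ entries of its list $S_P$ and the $54$ entries of its list $T_P$ are distinct forms in these parameters. Let $Y$ consist of $0$ and the elements of the current sets $S$ and $T$, so that $|Y|\le\sqrt n+1$. By Lemma \ref{lem:generic}, we can choose the parameters so that the $135$ new entries are distinct and lie outside $Y$. This preserves (A1) and (A2). The new blocks begin and end with translations, so (A3) is preserved, and (A4) is preserved by Lemma \ref{lem:grid1}(c).

The final sequence is thus admissible, whichever splittings are used in the $t$ new copies. Moreover, $S$, $T$ and the elements $a_i,b_i$ do not depend on these splittings. By Lemma \ref{lem:complete}, a single choice of inserted translations gives a row-complete Latin square for every choice of the $t$ splittings.

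Now let $\sigma_0$ be the product of any subset of the $\lfloor n/2\rfloor$ disjoint transpositions $(0\ 1),(2\ 3),\dots$. Deleting its graph from $\{(x,y):y-x\in I\}$ leaves a $2$-regular bipartite graph, which is the union of two perfect matchings. Hence each such $\sigma_0$ extends to a splitting. In each copy of the grid, the column $\sigma_0\tau_{v_{00}}$ occupies a fixed position in the square and determines $\sigma_0$. We therefore obtain at least
\[
2^{\lfloor n/2\rfloor t}\ge 2^{n^{3/2}/500}
\]
distinct row-complete Latin squares, provided $n$ is large.
\end{proof}

\end{document}
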